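\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Sound attenuation by resonant modes in an infinite glass: Exact bounds and a minimum internal friction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The internal friction of dilute classical resonant modes in an infinite elastic medium is bounded from above and below. The bounds hold for any anharmonicity and damping, include hybridization with phonons exactly, and contain only static averages. For the single wells of the soft potential model the usual Gr\"uneisen-parameter formula diverges, while the true friction is finite and varies as $T^{1/4}$ at low temperature. The friction also has a minimum, proportional to $T^{1/2}\ln(1/T)$, below which no choice of inelastic lifetimes can bring it. The coefficient of this minimum is found exactly.
\end{abstract}
\maketitle

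It is still not known how strongly thermal vibrations damp sound in a macroscopic glass. The vibrations that couple best to strain are the softest ones, and for them the usual approximations are least secure. They are strongly anharmonic, and they mix with the sound waves themselves.

Experiments and simulations give the following picture of the attenuation $\Gamma$ at temperature $T$ and angular frequency $\Omega$.
(i) Thermally activated relaxation accounts for $\Gamma$ in vitreous silica up to a few GHz. At higher frequencies a term $\Gamma\sim\Omega^2$, attributed to thermal vibrations, takes over \cite{vacher05}.
(ii) Harmonic disorder adds a $T$-independent term $\Gamma\sim\Omega^4$ \cite{szamel}.
(iii) In simulated classical glasses the thermal part of $\Gamma$ grows sublinearly with $T$, roughly as $T^{1/2}$ \cite{simul}.
(iv) Resonant (quasilocalized) modes persist in large samples, with a gapless density of states $\sim\omega^4$ \cite{qlm}.

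Feature (ii) now has a microscopic theory \cite{szamel}, but the thermal damping is less well understood. Writing $\Gamma=\Omega^2\eta/\rho v^3$, with density $\rho$ and sound velocity $v$, Fabian and Allen \cite{fabian99} calculated the internal friction $\eta$ from the Akhiezer formula. For classical modes in a volume $\mathcal V$, with $k_B=1$ and the mean Gr\"uneisen parameter omitted, it reads
\begin{equation}\label{eq:1}
\eta=\frac{T}{\mathcal V}\sum_j\gamma_j^2\tau_j .
\end{equation}
In their 1000-atom model of amorphous Si, internal strain gives a few resonant modes such large Gr\"uneisen parameters $\gamma_j$ that $\Gamma$ rises tenfold. They cautioned that the effect might be lost in an infinite model, where resonances are diluted by phonons \cite{allen99}. They also argued that internal friction has no analog of the minimum thermal conductivity. Later work has fitted $\gamma$ and the lifetime $\tau$ to data \cite{vacher05}, or added weak anharmonicity to a continuum with random elastic constants \cite{het}. The soft potential model \cite{spm} contains feature (iv), but its single wells have been either left out of the relaxational loss \cite{buchenau22} or treated as weakly perturbed harmonic oscillators \cite{parshin}. The latter treatment gives $\Gamma\sim T\Omega^{1/2}$, that is, an $\eta$ which diverges as $\Omega\to0$.

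Here we treat resonant modes in an infinite medium without expanding in the anharmonicity and without a relaxation time approximation. The central result is the two-sided inequality (\ref{eq:5}), which replaces Eq.~(\ref{eq:1}). We use it to show that the resonant-mode friction neither disappears nor diverges in the infinite system [Eq.~(\ref{eq:13})], to find its low-temperature law [Eq.~(\ref{eq:17})], and to calculate its minimum over all inelastic lifetimes [Eq.~(\ref{eq:18})]. Throughout, the modes are classical and dilute, so that their contributions add.

A rough argument shows where the minimum comes from. A strain $\epsilon$ shifts the frequency of a mode, and the delayed adjustment of its energy gives a friction $T\gamma^2\tau$. The strain also displaces the mode by $u\epsilon$, where $u$ is the internal strain. This motion works against the drag $1/\tau$ and gives a friction $u^2/\tau$, which is known from harmonic theories \cite{nonaffine} but absent from Eq.~(\ref{eq:1}). The sum is at least $2T^{1/2}|u\gamma|$ for any $\tau$. (A similar balance has been used to bound the viscosity of fluids \cite{kovtun}.) The argument is incomplete, since $u$ and $\gamma$ diverge for soft modes, and since phonon emission shortens $\tau$ without adding low-frequency drag. Both difficulties are dealt with below.

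Consider a soft region with coordinate $x$ and energy $V(x)-\epsilon\sigma(x)$ in the strain $\epsilon$ of the sound wave. We take $V$ and $\sigma$ to be any polynomials, with $V$ confining. The static relaxation of the surroundings is included in $V$. The region acts on the phonons as a force dipole linear in $x$, with direction-averaged squared couplings $\Lambda_L^2$ and $\Lambda_T^2$. Eliminating the phonons, which is exact for a linear coupling \cite{ford}, gives at frequency $\omega$ the friction
\[
\frac{\kappa\omega^2}{1+t_0^2\omega^2},\qquad
\kappa=\frac{1}{4\pi\rho}\left(\frac{\Lambda_L^2}{v_L^5}+\frac{2\Lambda_T^2}{v_T^5}\right).
\]
Here $t_0$ is of the order of the time sound takes to cross the region. The Lorentzian form factor is exact for a breathing spherical cavity \cite{sharpe} and is otherwise part of the model. The inertia of the mode is that of its elastic field, $\kappa/t_0$. We normalize $x$ to unit mass, so that $t_0=\kappa$, and the causal friction kernel is $M(\omega)=-i\omega/(1-i\kappa\omega)$. Inelastic collisions with other vibrations add a drag $\zeta=1/\tau_{\rm in}>0$. The motion then obeys
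\begin{equation}\label{eq:2}
\dot p=-V'(x)-\zeta\dot x+\xi_1,\qquad \dot x=p+\kappa\dot p+\xi_2,
\end{equation}
with independent white noises of strengths $2\zeta T$ and $2\kappa T$. Indeed, eliminating $p$ gives $V'+(\zeta+M)\dot x=\xi_1+M\xi_2$, whose right side has the thermal spectrum $2T(\zeta+{\rm Re}\,M)$.

Let brackets denote the Boltzmann average with $H=p^2/2+V$, and let $\delta f=f-\langle f\rangle$. For wavelengths long compared with the region, $\eta=\mathcal V^{-1}\sum_j\eta_j$, where
\begin{equation}\label{eq:3}
\eta_j(\Omega)=\frac1T\int_0^\infty dt\,\cos\Omega t\,\langle\delta\sigma(t)\,\delta\sigma(0)\rangle .
\end{equation}
At finite $T$ the internal strain becomes a function of $x$. We define it as the displacement field that carries the Boltzmann distribution into the strained one:
\begin{equation}\label{eq:4}
V'u-Tu'=\delta\sigma,\qquad
u(x)=\frac{e^{V(x)/T}}{T}\int_x^\infty\delta\sigma\,e^{-V/T}dx' .
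\end{equation}
Integration by parts gives $\langle u\rangle=\langle x\,\delta\sigma\rangle/T=\partial\langle x\rangle/\partial\epsilon$ and $\langle u'\rangle=\langle H\delta\sigma\rangle/T^2=\partial\langle\sigma\rangle/\partial T$. The latter is the thermal stress coefficient, which takes the place of $\gamma$.

For all $V$, $\sigma$, $T$, $\zeta$, and $\kappa$ we find
\begin{equation}\label{eq:5}
\zeta\langle u\rangle^2+\frac{T\langle u'\rangle^2}{\zeta+\kappa\langle V''\rangle}
\;\le\;\eta_j(0)\;\le\;
\zeta\langle u^2\rangle+\frac{T\langle u'^2\rangle}{\zeta+\kappa\omega_u^2},
\end{equation}
where $\omega_u^2=T\langle u'^2\rangle/\langle\delta u^2\rangle$. (The last term is absent if $u$ is constant.) In a nearly harmonic single well of frequency $\omega$, one has $u\to\sigma'/\omega^2$ and $u'\to\sigma''/2\omega^2-\sigma'V'''/2\omega^4=\gamma$ at the minimum. The two bounds then meet at $\zeta u^2+T\gamma^2/(\zeta+\kappa\omega^2)$. Thus hybridization does not dilute $\gamma$. It only adds the emission rate $\kappa\omega^2$ to $1/\tau$.

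The proof uses variational methods for irreversible diffusions \cite{variational}. Two special cases are known: a bound of the type $\zeta\langle u\rangle^2$ \cite{dechant}, and the overdamped value $\zeta\langle u^2\rangle$ \cite{overdamped}. Put $N=1+\kappa\zeta$. Solved for the time derivatives, Eqs.~(\ref{eq:2}) are
\[
N\dot x=p-\kappa V'+\kappa\xi_1+\xi_2,\qquad N\dot p=-V'-\zeta p+\xi_1-\zeta\xi_2 .
\]
The two noise terms are uncorrelated and have strengths $2N\kappa T$ and $2N\zeta T$. The generator is therefore $(A+S)/N$, with
\[
A=p\,\partial_x-V'\partial_p,\qquad S=-\kappa D_x\partial_x-\zeta D_p\partial_p,
\]
where $D_x=V'-T\partial_x$ and $D_p=p-T\partial_p$. Under the average $A$ is antisymmetric, $\langle fD_xg\rangle=T\langle g\,\partial_xf\rangle$, and likewise for $p$.

Let $s=N\Omega$ and let $\psi$ solve $-(is+A+S)\psi=\delta\sigma$. A solution exists even at $s=0$, because $S$ has a spectral gap for confining polynomial $V$. Then $\eta_j=NG/T$ with
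\begin{equation}\label{eq:6}
G={\rm Re}\langle\psi\,\delta\sigma\rangle=T\langle\kappa|\partial_x\psi|^2+\zeta|\partial_p\psi|^2\rangle .
\end{equation}
We say that $f$ has the current $(X,Y)$, written $f\leftrightarrow(X,Y)$, if $f=D_xX+D_pY$. Its cost is $J=\langle|X|^2/\kappa+|Y|^2/\zeta\rangle$. Suppose that
\begin{equation}\label{eq:7}
(A-S-is)F+c\,\delta\sigma\leftrightarrow(X,Y)
\end{equation}
for some trial function $F$. Multiplying by $\psi$ and averaging gives
\[
\langle F\delta\sigma\rangle+c\langle\psi\,\delta\sigma\rangle=T\langle X\partial_x\psi+Y\partial_p\psi\rangle .
\]
By the Schwarz inequality and Eq.~(\ref{eq:6}), the modulus of the right side is at most $(TGJ)^{1/2}$. Hence
\begin{equation}\label{eq:8}
\begin{aligned}
\eta_j&\ge N|\langle F\delta\sigma\rangle|^2/(T^2J) &&\text{if } c=0,\\
\eta_j&\le NJ &&\text{if } c=1\text{ and }{\rm Re}\langle F\delta\sigma\rangle=0 .
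\end{aligned}
\end{equation}
For any functions $g(H)$ and $w(x)$, differentiation gives
\begin{equation}\label{eq:9}
\begin{aligned}
(A-S)x&\leftrightarrow(\kappa,1), & (A-S)g(H)&\leftrightarrow g'(H)\,(\kappa V',\zeta p),\\
\delta\sigma&\leftrightarrow(u,0), & (A-S)pw&\leftrightarrow(\kappa pw'-w,\;pw'+\zeta w).
\end{aligned}
\end{equation}

Now set $s=0$. The choices $F=x$ and $F=H$ have costs $N/\zeta$ and $T(\zeta+\kappa\langle V''\rangle)$, and their cross term $\langle\kappa V'+p\rangle$ vanishes. The best linear combination therefore yields the sum of the two separate bounds,
\[
\eta_j\ge\zeta\langle u\rangle^2+\frac{NT\langle u'\rangle^2}{\zeta+\kappa\langle V''\rangle}.
\]
Since $N\ge1$, this proves the left half of Eq.~(\ref{eq:5}). For the right half take $c=1$ and $F=pw$, for which
\[
J=\langle(u-w)^2\rangle/\kappa+\zeta\langle w^2\rangle+NT\langle w'^2\rangle/\zeta .
\]
With $w=(u-\theta\,\delta u)/N$ this becomes
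\[
NJ=\zeta\langle u^2\rangle+\theta^2\langle\delta u^2\rangle/\kappa+(1-\theta)^2T\langle u'^2\rangle/\zeta .
\]
Minimizing over $\theta$ completes the proof.

We apply these results to the soft potential model \cite{spm}. There $V=x^4/4+ax^2/2-hx$ and $\sigma=\Lambda x$, with $P\,da\,dh$ regions per unit volume, and $\Lambda^2$ stands for $\Lambda_L^2$ or $\Lambda_T^2$. The quartic coefficient fixes our unit of energy. A thermal vibration in the purely quartic well then has a frequency of order $\omega_T=T^{1/4}$. If the minimum has curvature $\omega^2$ and lies at $x=b\omega$, then up to a constant
\begin{equation}\label{eq:10}
V=\tfrac12\omega^2y^2+b\omega y^3+\tfrac14y^4,\qquad da\,dh=2\omega^4d\omega\,db,
\end{equation}
with $y=x-b\omega$. The resonant modes are the single wells, $|b|\le2/3$, which we count up to a cutoff $\omega_m$. From here on $\eta$ denotes their contribution, and we set $\Lambda=1$ in single-mode formulas.

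For this ensemble Eq.~(\ref{eq:1}) has no thermodynamic limit. Since $\gamma=-3b/\omega^3$, the density of modes with $\gamma^2>g$ falls only as $g^{-5/6}$. The mean of $\gamma^2$ is infinite, and even with constant $\tau_j$ the typical value of Eq.~(\ref{eq:1}) grows as $\mathcal V^{1/5}$. Related divergences are known for nonlinear elastic constants \cite{hentschel}.

The exact $u(x)$ has no such singularity. Below, $\lesssim$ and $O(\cdot)$ involve purely numerical constants, and $\asymp$ means $\lesssim$ in both directions. Let $\bar\omega=\max(\omega,\omega_T)$, $\mu=\omega/\bar\omega$, $\alpha=\omega_T^2/\bar\omega^2$, and $z=\bar\omega y/T^{1/2}$. Then
\[
U\equiv V/T=\tfrac12\mu^2z^2+b\mu\alpha z^3+\tfrac14\alpha^2z^4\ge\max(\mu^2z^2/18,\ \alpha^2z^4/36),
\]
and $\max(\mu,\alpha)=1$. If $R(z)$ is a polynomial of degree at most four with zero mean, the equation $U'f-f'=R$ has the solution
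\[
f=e^U\int_z^\infty Re^{-U}dz'=-e^U\int_{-\infty}^zRe^{-U}dz' .
\]
Because $U$ is monotonic on each half line, $|f|\le e^{U/4}\int_{-\infty}^\infty|R|e^{-U/4}dz$. So the rms values of $f$ and of $f'=U'f-R$ are at most a constant times the largest coefficient of $R$.

Taking $R=\delta z$ gives $f=\bar\omega^2u$. For $\omega\ge\omega_T$ we can be more precise. The function $1-3b\alpha z$ solves the same equation with a right side $z+3b\alpha+O(\alpha^2)$. That right side has zero mean and therefore equals $\delta z+O(\alpha^2)$. Hence $\omega^2u=1-3b\alpha z+f$, where $f$ and $f'$ have rms values $O(\alpha^2)$. It follows that for $\omega\ge\omega_T$
\begin{equation}\label{eq:11}
\langle u\rangle,\ \langle u^2\rangle^{1/2}=\frac{1+O(\alpha)}{\omega^2},\qquad
|\langle u'\rangle|,\ \langle u'^2\rangle^{1/2}=\frac{3|b|+O(\alpha)}{\omega^3}.
\end{equation}
We shall also need the solution $q(x)$ of $D_xq=\delta V$, which corresponds to $R=\delta U$. For all $\omega$,
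\begin{equation}\label{eq:12}
\begin{gathered}
\langle u^2\rangle\lesssim\bar\omega^{-4},\qquad\langle u'^2\rangle\lesssim\bar\omega^{-6},\qquad\langle\delta u^2\rangle\lesssim T\bar\omega^{-8},\\
\langle q^2\rangle,\ \langle\delta x^2\rangle\lesssim T\bar\omega^{-2},\qquad\langle q'^2\rangle\lesssim1,\qquad\langle V''\rangle\lesssim\bar\omega^2 .
\end{gathered}
\end{equation}

We begin with the size of $\eta$ and its frequency dependence. Let the modes not be overdamped, $\zeta\le\omega_T$ and $\kappa\omega_m\le1$, and let $\omega_m/\omega_T$ exceed a large enough constant. Then for all $\Omega\tau_T\le1$
\begin{equation}\label{eq:13}
\eta(\Omega)\asymp P\Lambda^2\left(\zeta\omega_m+T^{3/4}\tau_T\right),\qquad
\frac1{\tau_T}=\zeta+\kappa T^{1/2}.
\end{equation}
The attenuation is thus quadratic in $\Omega$, to within constant factors, over this whole range. Its relaxation strength is $T^{3/4}$, in place of the $T$ of Eq.~(\ref{eq:1}), as if the mean $\gamma^2$ grew as $T^{-1/4}$ on cooling.

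To derive Eq.~(\ref{eq:13}) we add to Eq.~(\ref{eq:9}) the currents $pw\leftrightarrow(0,w)$, $p\,\delta x\leftrightarrow(pu,0)$, and $\delta H\leftrightarrow(q,p/2)$. The following pairs then satisfy Eq.~(\ref{eq:7}), the first three with $c=0$ and the last two with $c=1$:
\begin{equation}\label{eq:14}
\begin{aligned}
F_1&=\delta x-ispu: &&\big(\kappa-is\kappa pu',\ \ 1-s^2u-is(pu'+\zeta u)\big),\\
F_2&=\delta H-ispq: &&\big(\kappa V'-is\kappa pq',\ \ \zeta p-s^2q-is(pq'+\tfrac12p+\zeta q)\big),\\
F_3&=\delta H+\tfrac{i}{2}sp\,\delta x: &&\big(\kappa V'+\tfrac12s^2pu+\tfrac i2s(\kappa p-\delta x-2q),\ \ \zeta p+\tfrac i2s\zeta\,\delta x\big),\\
F_4&=pu: &&\big(\kappa pu',\ \ pu'+(\zeta-is)u\big),\\
F_5&=\langle u\rangle(p+is\,\delta x): &&\big(\delta u+\langle u\rangle(is\kappa+s^2u),\ \ \zeta\langle u\rangle\big).
\end{aligned}
\end{equation}
Put $r=\zeta+\kappa\bar\omega^2$, and note that $N\le2$ and $1/\tau_T\le2\omega_T$. We use $F_2$ and $F_4$ when $\zeta\ge\kappa\bar\omega^2$, and $F_3$ and $F_5$ otherwise. For $\Omega\le2\omega_T$, Eq.~(\ref{eq:12}) gives $J\lesssim1/\zeta$ for $F_1$, and $J\lesssim T(r+\Omega^2/r)$ for $F_2$ or $F_3$. Terms odd in $p$ drop out of $\langle F\delta\sigma\rangle$, so
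\begin{equation}\label{eq:15}
\eta_j(\Omega)\gtrsim\zeta\langle u\rangle^2+T\langle u'\rangle^2\frac{r}{r^2+\Omega^2}.
\end{equation}
For $\Omega\tau_T\le1$ we have $s\le4\zeta$ where $F_4$ is used, and $s^4\lesssim T$ where $F_5$ is used. Both give
\begin{equation}\label{eq:16}
\eta_j(\Omega)\lesssim\frac{\zeta+\kappa\Omega^2}{\bar\omega^4}+\frac{T}{r\,\bar\omega^6}.
\end{equation}
The integral of Eq.~(\ref{eq:16}) with the measure (\ref{eq:10}) is $\lesssim(\zeta+\kappa\Omega^2)\omega_m+\omega_T^3\tau_T$. The Rayleigh term can be absorbed, since $\kappa\omega_m\Omega^2\le\tau_T^{-2}\le8\omega_T^3\tau_T$. This is the upper bound in Eq.~(\ref{eq:13}). By Eq.~(\ref{eq:11}) there is a constant $c_1$ such that $\langle u\rangle\gtrsim\omega^{-2}$ and $|\langle u'\rangle|\gtrsim\omega^{-3}$ whenever $\omega\ge c_1\omega_T$ and $|b|\ge1/3$. The lower bound follows on integrating the first term of Eq.~(\ref{eq:15}) over $\omega_m/2<\omega<\omega_m$, and the second over $c_1\omega_T<\omega<2c_1\omega_T$.

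The temperature dependence can be made sharper. Classical three-phonon collisions give $\zeta\propto T$, so phonon emission dominates $1/\tau_T$ at low $T$. Whenever $\zeta/T^{1/2}\to0$ as $T\to0$, we obtain
\begin{equation}\label{eq:17}
\eta(0)\simeq K\,\frac{P\Lambda^2}{\kappa}\,T^{1/4},\qquad
K=\int_0^\infty2\omega^4d\omega\int_{-2/3}^{2/3}db\;K_j .
\end{equation}
The pure number $K$ is given by quadratures at $T=1$:
\[
K_j=\frac1Z\int_0^\infty dE\,\frac{e^EB(E)^2}{I(E)},\qquad
B(E)=\int_{H>E}\delta x\,e^{-H}dx\,dp .
\]
Here $Z=\int e^{-H}dx\,dp$, and $I(E)=\oint V'^2dt$ is taken around the undamped orbit of energy $E$. No inelastic lifetime appears in Eq.~(\ref{eq:17}). Since $\kappa\propto\Lambda^2$, the overall strength of the strain coupling cancels as well.

Equation (\ref{eq:17}) expresses Kramers' energy diffusion \cite{kramers}, and Eq.~(\ref{eq:8}) justifies it. Rescaling to $T=1$ replaces $\kappa$ by $\kappa\omega_T$, $\zeta$ by $\zeta/\omega_T$, and $\omega_m$ by $\omega_m/\omega_T$, and leaves a prefactor $P\Lambda^2\omega_T^2$ in $\eta$. In these units $\kappa\to0$ and $\zeta/\kappa\to0$. Choose $g'=e^EB/I$. The trial function $F=g(H)$ gives $\liminf\kappa\eta_j\ge K_j$.

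For the converse, note that $\delta x-D_x(g'V')$ is even in $p$ and orthogonal to every function of $H$. Integrating it along each orbit from a turning point shows that it equals $-AF$, with $F$ odd in $p$ and independent of $\kappa$ and $\zeta$. For $\omega>0$ and $|b|<2/3$ the gradient of $F$ is locally bounded and grows at most as a power. With $c=1$ the current is $(g'V'+\kappa\partial_xF,\ \zeta\partial_pF)$, whence $\limsup\kappa\eta_j\le\langle g'^2V'^2\rangle=K_j$.

Finally, Eq.~(\ref{eq:5}) gives $\kappa\eta_j\le\langle\delta u^2\rangle+\kappa\zeta\langle u^2\rangle$. By Eq.~(\ref{eq:12}) the first term is integrable over the ensemble, and the integral of the second is $O(\kappa\zeta\omega_m)\to0$. Dominated convergence yields Eq.~(\ref{eq:17}) with $K<\infty$. Equations (\ref{eq:5}) and (\ref{eq:11}) show that $K>0$.

In a real glass the inelastic lifetimes are poorly known. Let us therefore give each mode an arbitrary $\zeta_j>0$, with any dependence on $T$, and ask how small $\eta$ can be. Define $\omega_1=\min[\omega_m,(\omega_T^2/\kappa)^{1/3}]$. For $\omega_1\ge\omega_T$ the answer is
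\begin{equation}\label{eq:18}
\eta_{\min}\equiv\inf_{\{\zeta_j\}}\eta(0)=\frac{16}{3}P\Lambda^2T^{1/2}\left[\ln\frac{\omega_1}{\omega_T}+O(1)\right].
\end{equation}
As $T\to0$ this becomes $\frac49P\Lambda^2T^{1/2}\ln(1/T)$.

Indeed, for every $\zeta_j$ the left side of Eq.~(\ref{eq:5}) is at least
\[
2T^{1/2}|\langle u\rangle\langle u'\rangle|-\kappa\langle V''\rangle\langle u\rangle^2 .
\]
We integrate this over $\omega_T<\omega<\omega_1$ and drop the other modes, whose contributions are nonnegative. By Eq.~(\ref{eq:11}) the first term is $T^{1/2}\omega^{-5}[6|b|+O(\alpha)]$. Since $\int|b|\,db=4/9$, it gives the logarithm in Eq.~(\ref{eq:18}) with an error $O(T^{1/2})$. The second term gives $O(\kappa\omega_1^3)=O(T^{1/2})$.

To see that this value is reached, choose $\zeta_j^2=T\langle u'^2\rangle/\langle u^2\rangle$ for $\omega<\omega_1$. The right side of Eq.~(\ref{eq:5}) is then at most $2(T\langle u^2\rangle\langle u'^2\rangle)^{1/2}$. This gives the same logarithm, plus $O(T^{1/2})$ from the errors and from $\omega<\omega_T$. If $\omega_1<\omega_m$, let $\zeta_j\to0$ for the remaining modes. Each contributes at most $\langle\delta u^2\rangle/\kappa$, and together they give $O(T/\kappa\omega_1^3)=O(T^{1/2})$. This proves Eq.~(\ref{eq:18}).

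The minimum is not confined to $\Omega\to0$. Suppose that all $\zeta_j\le\omega_T$, that $\kappa\omega_m\le1$, and that $\Omega^2\le\kappa\omega_T^3$. Take a mode with $c_1\omega_T<\omega<\omega_1$ and $|b|\ge1/3$, and put $\zeta_*=\omega_T^2/\omega$. Then either $\zeta_j\ge\zeta_*$ or $r+\Omega^2/r\le3\zeta_*$. In both cases Eq.~(\ref{eq:15}) gives $\eta_j\gtrsim T^{1/2}\omega^{-5}$. Hence $\eta(\Omega)\gtrsim P\Lambda^2T^{1/2}\ln(\omega_1/c_1\omega_T)$ throughout this frequency range.

The coefficient in Eq.~(\ref{eq:18}) is fixed by low-temperature measurements. In terms of the tunneling strength $C$ and the crossover energy $W$ of the soft potential model \cite{spm,buchenau22}, our units give $\hbar=2W^{3/4}$ and $P\Lambda^2=C\rho v^2/(\sqrt2\,W^{3/4})$. The minimum of the loss $Q^{-1}=\Gamma v/\Omega$ is therefore
\begin{equation}\label{eq:19}
Q^{-1}_{\min}=\frac{4\sqrt2}{3}\,C\left(\frac TW\right)^{1/2}\frac{\hbar\Omega}{W}\left[\ln\frac{\omega_1}{\omega_T}+O(1)\right].
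\end{equation}
It holds for longitudinal and transverse waves with their respective $C$. For vitreous silica $C\approx3\times10^{-4}$ and $W\approx4$ K. At 300 K, $\hbar\omega_T\approx24$ K, so the relevant modes are classical. At 35 GHz the factor in front of the bracket is $2\times10^{-3}$, the same order as the measured Brillouin loss \cite{vacher05}. The logarithm is at most of order one in silica, however, so only the scales can be compared. A quantitative test would require numerical integration of Eq.~(\ref{eq:5}) over a realistic distribution of potentials. We have not done this, nor evaluated $K$.

The results have further limits. The sublinear laws (\ref{eq:17}) and (\ref{eq:18}) agree qualitatively with feature (iii), but simulated and real glasses also contain double wells. Their activated loss, $\pi C(T/W)^{3/4}$ up to a logarithmic factor \cite{buchenau22}, is comparable to the vibrational loss at $\Omega\tau_T\approx1$ and exceeds it at much lower frequencies. Equation (\ref{eq:5}) holds for double wells too, and including them can only raise $\eta$. Our lower bounds thus apply to the total, whereas the upper bound in Eq.~(\ref{eq:13}), Eq.~(\ref{eq:17}), and the attainment of Eq.~(\ref{eq:18}) refer to the single wells. Interactions between soft regions enter only through $\zeta$, and in a real glass the classical treatment requires $T\gg W$.

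We close by showing that the lower bound in Eq.~(\ref{eq:5}), and hence the lower bound in Eq.~(\ref{eq:18}), does not rest on a single Lorentzian cutoff or on a drag without memory. Give $x$ a bare mass $m_0$ and velocity $v_0$. Attach it by dashpots $m_n/t_n$ to masses $m_n$ with velocities $v_n$, the total mass being one. This represents any mixture of Lorentzian form factors, with $\kappa=\sum m_nt_n$. Attach it also by springs to overdamped points $X_l$ with drags $\zeta_l$. This represents any mixture of Debye relaxations, with $\zeta=\sum\zeta_l$.

Now $S=-\sum(m_n/t_n)D_n\partial_n-\sum\zeta_l^{-1}D_l\partial_l$. Here $\partial_n=m_n^{-1}\partial_{v_n}-m_0^{-1}\partial_{v_0}$, $\partial_l=\partial_{X_l}$, and $D=(\partial H_{\rm tot})-T\partial$ for each channel. With $p$ the total momentum and $H=p^2/2+V$ as before,
\[
(A-S)H=-\sum_nD_n(m_nV')+\sum_lD_l\,p,\qquad
(A-S)\sum_l\zeta_lX_l=\sum_lD_l\,1 .
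\]
These two currents are orthogonal, and their costs are $T(\zeta+\kappa\langle V''\rangle)$ and $\zeta$. The overlaps $\langle F\delta\sigma\rangle$ are $T^2\langle u'\rangle$ and $\zeta T\langle u\rangle$. A convergence factor $e^{-\lambda t}$ in Eq.~(\ref{eq:3}) ensures that $\psi$ exists and adds only $\lambda\langle F^2\rangle/T$ to $J$. As $\lambda\to0$, the first line of Eq.~(\ref{eq:8}), with $N=1$, again gives the left side of Eq.~(\ref{eq:5}).

\end{document}
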